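# Sound and the Second Kolmogorov Hypothesis in Weakly Compressible Anisotropic Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly compressible fluid stirred by a solenoidal, white-in-time random force of arbitrary anisotropy is studied. The complete correction of order $\mathrm{Ma}^2$ to the kinetic energy spectrum is obtained. Its potential part, absent from earlier renormalization group treatments, is found in closed form. This part is inversely proportional to the longitudinal viscosity and dominates the correction in the inertial range, so the second Kolmogorov hypothesis fails for the total spectrum in this order. The solenoidal part is reduced to one local composite operator, whose scaling dimension is derived exactly without the additivity hypothesis used before. This part is independent of the viscosity whenever the incompressible scaling regime is stable.

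## 1. Introduction

The second Kolmogorov hypothesis states that velocity correlations in the inertial range do not depend on the viscosity. For a randomly stirred incompressible fluid it is explained by the renormalization group (RG): the viscosity drops out at an infrared (IR) stable fixed point [1,2]. Real fluids are compressible and are stirred anisotropically, and one would like to know whether the hypothesis survives.

The first correction in the Mach number was analyzed for isotropic turbulence in Ref. [3]. Volchenkov and Nalimov [4] extended that analysis to all orders of the formal expansion. Antonov, Hnatich and Nalimov [5] treated strong uniaxial anisotropy, using the fixed point of Ref. [6], and obtained

$$E(k)\sim\varepsilon^{2/3}k^{-5/3}\left[1+A\,\mathrm{Ma}^2(kL)^{-2/3}\right],\tag{1}$$

where $L$ is the outer scale and $A$ is independent of the viscosity. Other field theoretic work has addressed strong compressibility [7,8] and the symmetries of the model [9].

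These expansions take the potential velocity to be of order $c^{-2}$, where $c$ is the speed of sound, and to follow the solenoidal velocity. Ref. [5] also accepts as a hypothesis that the dimension of a nonlocal operator is the sum of the dimensions of its parts.

The first premise leaves out free sound. Its emission and absorption by turbulence is a classical subject [10,11]. A two-point closure has predicted a potential spectrum proportional to $\mathrm{Ma}^2\mathrm{Re}\,k^{-11/3}$ [12], but the prediction depends on the time decorrelation assumed in the closure [13]. Pseudo-sound theory gives $\mathrm{Ma}^4$ instead [14]. In fluctuating hydrodynamics, the low Mach number equations are known to misrepresent the acoustic frequencies [15]. Mathematical work has established the incompressible limit with noise [16], and acoustic fluctuations under direct forcing in one dimension [17].

In this paper we keep the sound and use no closure. For the model of Ref. [5], with any anisotropy and any barotropic equation of state, Eq. (1) is replaced by

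$$E(k)=E_0(k)\left[1+A\,\mathrm{Ma}^2(kL)^{-2/3}+B\,\frac{\nu}{\nu_L}\,\mathrm{Ma}^2\,\mathrm{Re}\,(kL)^{-2}+\dots\right].\tag{2}$$

Here $E_0$ is the incompressible spectrum, $\nu$ and $\nu_L$ are the shear and longitudinal viscosities, and $B>0$. For isotropic pumping $B=3/(11\pi^2)$.

The last term follows from an exact relation, Eq. (15), valid to all orders in the nonlinearity. It exceeds the correction in Eq. (1) by a factor of order $(k\ell)^{-4/3}$, where $\ell$ is the dissipation length. The middle term belongs to the solenoidal velocity. We show that sound does not affect it, and we derive it by the RG from assumptions about the incompressible fluid only. Throughout, the limit $\mathrm{Ma}\to0$ is taken first.

## 2. The model

The fluid obeys

$$\varrho\nabla_tv_i=\nu\Delta v_i+\nu'\partial_i\partial_jv_j-\partial_i{\cal P}+f_i,\qquad\partial_t\varrho+\partial_i(\varrho v_i)=0,\tag{3}$$

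where $\nabla_t=\partial_t+v_j\partial_j$, $\nu>0$ and $\nu_L=\nu+\nu'>0$. The equation of state is ${\cal P}=c^2\Pi(\varrho)$, with $\Pi$ smooth and $\Pi'(1)=1$. We write $a=c^{-2}$. The force is transverse and Gaussian:

$$\langle f_i(x,t)f_j(0,0)\rangle=\delta(t)\int\frac{d^dk}{(2\pi)^d}D_{ij}(k)e^{ikx}.\tag{4}$$

The matrix $D(k)$ is real, symmetric and even in $k$. The longitudinal force of order $c^{-2}$ allowed in Ref. [5] would enter only the remainders below.

For the inertial range we use the usual pumping

$$D_{ij}(k)=\varepsilon_0k^{4-d-2\epsilon}{\cal D}_{ij}(\hat k),\qquad k>1/L,\quad\hat k=k/|k|,\tag{5}$$

with physical value $\epsilon=2$. The matrix ${\cal D}$ is smooth and positive definite on the plane orthogonal to $k$. No rotational symmetry is assumed.

Until the infinite volume limit is taken, the fluid fills a periodic box in $d\ge2$ dimensions and the force has finitely many nonzero wave vectors. Integrals over $k$ become sums, and $D$ absorbs the inverse volume. An overbar denotes the spatial mean. We fix the conserved quantities $\overline\varrho=1$ and $\overline{\varrho v}=0$.

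The stationary solution is understood as a series in the amplitude of the force. Each term contains finitely many Fourier modes, so up to any fixed order the problem is finite dimensional. The notation $O(c^{-n})$ refers to every coefficient of this series. In a stochastic equation it refers to all moments of the drift and of the noise amplitude.

Write $v=\overline v+u+w$, with $u=P^\perp v$ transverse and $w=P^\parallel v$ longitudinal, both of zero mean. In terms of the enthalpy $\phi=c^2\int_1^\varrho\Pi'(s)\,ds/s$, we have $\varrho=1+a\phi+O(a^2)$ and

$$\nabla_tv=-\partial\phi+\varrho^{-1}(\nu\Delta u+\nu_L\Delta w+f),\qquad\nabla_t\phi=-c^2\Pi'(\varrho)\,\partial\cdot w.\tag{6}$$

Let ${\cal L}_0$ be the generator of the incompressible equation $\partial_tu=\nu\Delta u-P^\perp(u\cdot\partial)u+f$, and let $\langle\cdots\rangle_0$ be its stationary average. The incompressible pressure $p$ and its Itô derivative along this equation are

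$$p=-\Delta^{-1}\partial_i\partial_j(u_iu_j),\qquad\partial_tp={\cal L}_0p+\dot M,\qquad\dot M=-2\Delta^{-1}\partial_i\partial_j(u_if_j).\tag{7}$$

Thus $\partial_tp$ contains a white noise. It has power at the acoustic frequency $ck$, however large $c$ may be.

Introduce the acoustic variables $\sigma=\phi-p$ and $z=cw$, and put $\Omega_{ji}=\partial_ju_i-\partial_iu_j$. We use three identities: $P^\parallel(u\cdot\partial)u=-\partial p$; $(w\cdot\partial)w$ is a gradient; and $u_j\partial_jw_i+w_j\partial_ju_i=\partial_i(u\cdot w)+w_j\Omega_{ji}$. Equations (6) then become

$$\partial_tu_i=\nu\Delta u_i+f_i-(\overline v\cdot\partial)u_i-P^\perp_{il}\left[u_j\partial_ju_l+w_j\Omega_{jl}+a\phi(\nu\Delta u_l+f_l)\right]+O(c^{-3}),\tag{8}$$

$$\partial_t\sigma=-c\,\partial\cdot z-(u\cdot\partial)\sigma-({\cal L}_0+u\cdot\partial)p-\dot M+O(c^{-1}),\tag{9}$$

$$\partial_tz=-c\,\partial\sigma+\nu_L\Delta z-P^\parallel[(u\cdot\partial)z+(z\cdot\partial)u]+O(c^{-1}).\tag{10}$$

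The remainders are power series in $u,\sigma,z,f$ with coefficients of the indicated order.

To justify the notation we must show that $u,\sigma,z=O(1)$. For $k\ne0$, the linear part of Eqs. (9) and (10) has the eigenvalues

$$-\tfrac12\nu_Lk^2\pm i\left(c^2k^2-\tfrac14\nu_L^2k^4\right)^{1/2}.$$

Its eigenvectors become orthogonal as $c\to\infty$, so for large $c$ its propagator has norm at most $2e^{-\nu_Lk^2t/2}$. The propagator of $u$ is $e^{-\nu k^2t}$. In each order of the series, all other terms involve only the force and lower orders, with coefficients bounded in $c$. The two constraints express $\overline\phi$ and $\overline v$ through lower orders, with a factor $a$.

By induction, all moments of $u,\sigma,z$ are bounded uniformly in $c$, and $\overline\phi,\overline v=O(a)$. The same induction applied to Eq. (8) shows that $u$ differs from the incompressible solution by $O(c^{-1})$.

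## 3. Spectrum of the potential velocity

We average over the fast oscillations, as in the deterministic theory [18]. The amplitudes $b_k^\pm=\sigma_k\pm\hat k\cdot z_k$ satisfy $\partial_tb^\pm_k=\mp ic|k|b^\pm_k+O(1)$, while $\partial_tu=O(1)$. Let $\Psi(u)$ be a polynomial. The means of $\Psi b_k^s$ and $\Psi b^s_kb_q^{s'*}$ are constant in time, so Itô's formula gives

$$\langle\Psi b_k^s\rangle=O(c^{-1}),\qquad\langle\Psi\,b_k^sb_q^{s'*}\rangle=O(c^{-1})\quad\text{unless }s|k|=s'|q|.\tag{11}$$

Fix a shell $|k|=K$. Let $\sum_K$ denote the sum over it, and let $\sigma^K,z^K$ be the projections of the fields on it. Apply Itô's formula to $\sum_K(|\sigma_k|^2+|z_k|^2)$. The terms proportional to $c$ cancel. The term with $({\cal L}_0+u\cdot\partial)p$ is linear in $\sigma$, and its mean is $O(c^{-1})$ by Eq. (11). What remains is

$$2\nu_LK^2\sum\nolimits_K\langle|z_k|^2\rangle=\sum\nolimits_KQ_k-2\langle T\rangle+O(c^{-1}),\tag{12}$$

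where

$$T=\overline{\sigma^K(u\cdot\partial)\sigma+z^K\cdot(u\cdot\partial)z+z^K\cdot(z\cdot\partial)u}$$

and $Q_k$ is the intensity of the noise $\dot M_k=-2\sum_q(\hat k\cdot f_q)(\hat k\cdot u_{k-q})$:

$$Q_k=4\sum_q[\hat k\cdot D(q)\hat k]\,[\hat k\cdot G(k-q)\hat k].\tag{13}$$

Here $G_{ij}(k)=\langle u_{k,i}u^*_{k,j}\rangle_0$ is the equal-time correlation function of the incompressible flow.

The term $T$ describes the scattering of sound by vortices. By Eq. (11), we may replace $\sigma,z$ in it by $\sigma^K,z^K$ with an error $O(c^{-1})$. Its first two terms then vanish because $\partial\cdot u=0$. For the third, write $z^K=\partial\psi$ with $\Delta\psi=-K^2\psi$. Then

$$\overline{z^K_iz^K_j\partial_ju_i}=-\overline{u_i\partial_j(z_i^Kz_j^K)}=-\tfrac12\overline{u_i\partial_i\left[(\partial\psi)^2-K^2\psi^2\right]}=0.\tag{14}$$

Scattering therefore conserves the acoustic energy of each shell in this order. For the potential spectrum $E^\parallel(K)=\frac12\sum_K\langle|w_k|^2\rangle$ we obtain

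$$\boxed{E^\parallel(K)=\frac{1}{4\nu_Lc^2K^2}\sum\nolimits_KQ_k+O(c^{-3}).}\tag{15}$$

Equation (11) also gives $\langle\sigma_kp_k^*\rangle=O(c^{-1})$ and $\langle|\sigma_k|^2-|z_k|^2\rangle=\mathrm{Re}\langle b_k^+b_k^{-*}\rangle=O(c^{-1})$. Hence

$$\sum\nolimits_K\langle|{\cal P}_k|^2\rangle=\sum\nolimits_K\left[\langle|p_k|^2\rangle_0+\frac{Q_k}{2\nu_LK^2}\right]+O(c^{-1}).\tag{16}$$

So $w$ is of order $c^{-1}$ rather than $c^{-2}$, and the pressure spectrum does not tend to the incompressible one.

As a check, the lowest order in the force can be solved for any $c$. In that order

$$\ddot\phi_k+\nu_Lk^2\dot\phi_k+c^2k^2\phi_k=c^2k^2p_k,\qquad\langle p_k(t)p_k^*(0)\rangle=2\sum_qg_qg_{k-q}e^{-\Gamma|t|},$$

where $g_q=\hat k\cdot D(q)\hat k/(2\nu q^2)$ and $\Gamma=\nu(q^2+|k-q|^2)$. Since $|w_k|=a|\dot\phi_k|/|k|$,

$$\langle|w_k|^2\rangle=\frac2{\nu_L}\sum_q\frac{\Gamma\,g_qg_{k-q}}{c^2k^2+\nu_Lk^2\Gamma+\Gamma^2}.\tag{17}$$

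As $c\to\infty$ this behaves as $Q_k/(2\nu_Lc^2k^2)$, in agreement with Eq. (15).

We now pass to infinite volume and to the pumping (5). In the inertial range of the incompressible model, $G\propto k^{2-d-4\epsilon/3}$ [1,2]. By transversality, $\hat k\cdot G(k-q)\hat k=O(q^2)$ at small $q$, and $\hat k\cdot D(q)\hat k=O(|k-q|^2)$ near $q=k$. The integral (13) therefore converges at both points for $\epsilon<3$. It converges at large $q$ for $\epsilon>3(6-d)/10$. Between these limits it is determined by $q\sim k$, and

$$\frac{E^\parallel(k)}{E_0(k)}=B\,\frac{\varepsilon_0k^{2-2\epsilon}}{\nu_Lc^2}.\tag{18}$$

The integrand is positive almost everywhere, so $B>0$ for every anisotropy. The amplitude of $G$ cancels from $B$.

For ${\cal D}=P^\perp$, the two projectors supply a factor $q_\perp^4$, where $q_\perp$ is the component of $q$ orthogonal to $k$. This factor turns the integral into the standard one-loop integral in $d+4$ dimensions:

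$$\int\frac{d^dq}{(2\pi)^d}\frac{q_\perp^4}{q^{2\lambda_1}|k-q|^{2\lambda_2}}=\frac{d^2-1}{4(4\pi)^{d/2}}\,\frac{\Gamma(h-\lambda_1)\Gamma(h-\lambda_2)\Gamma(\lambda_1+\lambda_2-h)}{\Gamma(\lambda_1)\Gamma(\lambda_2)\Gamma(2h-\lambda_1-\lambda_2)}\,k^{2(h-\lambda_1-\lambda_2)}.\tag{19}$$

Here $h=d/2+2$, $\lambda_1=d/2-1+\epsilon$ and $\lambda_2=d/2+2\epsilon/3$. The constant $B$ is $2/(d-1)$ times this integral at $k=1$. For $d=3$ and $\epsilon=2$ the ratio of gamma functions equals $12/(11\sqrt\pi)$, which gives $B=3/(11\pi^2)$.

The effect does not require forcing inside the inertial range. Take $d=3$ and an isotropic force confined to $q\ll k$, with injection rate $\varepsilon$ and mean square wave number $k_f^2$. In Eq. (13) we may then put $\hat k\cdot G(k-q)\hat k\simeq k^{-2}q\cdot G(k)q$. The angular mean $\langle\sin^4\theta\rangle=8/15$ gives

$$E^\parallel/E_0\simeq\frac{8\,\varepsilon k_f^2}{15\,\nu_Lc^2k^4}.$$

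A finite correlation time of the force postpones the effect by one order. Let $\tau_f\partial_tf=-f+\xi$, where $\xi$ has the correlation (4). Now ${\cal L}_0$ acts on the pair $(u,f)$, and $\Theta=({\cal L}_0+u\cdot\partial)p$ is a polynomial in this pair. The noise in $\partial_t\Theta$ is $\dot M/\tau_f$, with $\xi$ in place of $f$ in Eq. (7). Put

$$\tilde\sigma=c\sigma,\qquad\tilde z=c^2w+\partial\Delta^{-1}\Theta.$$

By Eqs. (6), these fields obey Eqs. (9) and (10) with two changes. The terms containing $p$ and $\dot M$ disappear from Eq. (9). Equation (10) acquires a polynomial in $u,f$ and the noise $\partial\Delta^{-1}\dot M/\tau_f$. The moment bounds and Eqs. (11) and (14) hold as before, with $\Psi=\Psi(u,f)$. The same shell balance gives

$$E^\parallel(K)=\frac1{2c^4K^2}\sum\nolimits_K\left[\langle|\Theta_k|^2\rangle_0+\frac{Q_k}{2\nu_L\tau_f^2K^2}\right]+O(c^{-5}).\tag{20}$$

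The first term is the pseudo-sound spectrum [14]. The second is of the same order in $\mathrm{Ma}$ and is again proportional to $1/\nu_L$. From here on the force is white in time.

## 4. Correction to the solenoidal velocity

Since $w$ is of order $c^{-1}$, it is not evident that sound leaves the $c^{-2}$ correction to $u$ unchanged. We now show that it does.

Let $\Phi(u)$ be a translation invariant polynomial. Write its first variation as $\overline{\Phi_i\delta u_i}$, with $\Phi_i$ transverse, and denote its second variation by $\Phi''$. Expand the force as $f=\sum_ne_n(x)\xi_n(t)$, with independent unit white noises $\xi_n$. The term with $\overline v$ in Eq. (8) generates a translation and does not change $\Phi$. Stationarity of $\langle\Phi\rangle$ gives

$$\langle{\cal L}_0\Phi\rangle-\langle\overline{w_j\Omega_{ji}\Phi_i}\rangle-a\langle N[\phi]\rangle=O(c^{-3}),\tag{21}$$

where

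$$N[\phi]=\nu\,\overline{\phi\,\Phi_i\Delta u_i}+\sum_n\Phi''\!\left(e_n,P^\perp(\phi e_n)\right).$$

Define $\chi=\Delta^{-1}\partial_j(\Omega_{ji}\Phi_i)$. Since $w$ is a gradient, $-\overline{w_j\Omega_{ji}\Phi_i}=\overline{\chi\,\partial\cdot w}$. The second equation (6), together with $\partial_t\phi=O(c)$, gives

$$\partial\cdot w=-a(\partial_t+u\cdot\partial)\phi+O(c^{-3}).$$

The field $\phi$ has no white noise in its time derivative. Stationarity of $\langle\overline{\chi\phi}\rangle$ therefore lets us move $\partial_t$ onto $\chi$ with no Itô cross term:

$$-\langle\overline{w_j\Omega_{ji}\Phi_i}\rangle=a\langle\overline{\phi\,({\cal L}_0+u\cdot\partial)\chi}\rangle+O(c^{-3}).\tag{22}$$

All terms of order $a$ are now linear in $\phi=p+\sigma$, with coefficients depending only on $u$. By Eq. (11), $\sigma$ contributes $O(c^{-3})$. Thus

$$\langle{\cal L}_0\Phi\rangle+a\langle{\cal L}_1\Phi\rangle_0=O(c^{-3}),\qquad{\cal L}_1\Phi=\overline{p\,({\cal L}_0+u\cdot\partial)\chi}-N[p].\tag{23}$$

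For a translation invariant polynomial $\Psi(u)$, the equation ${\cal L}_0\Phi=\langle\Psi\rangle_0-\Psi$ can be solved order by order. To see this, give $u$ weight one and $D$ weight two. The Ornstein–Uhlenbeck part of ${\cal L}_0$ preserves the weight and is invertible on polynomials modulo constants. The nonlinear part raises the weight. With this $\Phi$,

$$\langle\Psi\rangle=\langle\Psi\rangle_0+c^{-2}\langle{\cal L}_1\Phi\rangle_0+O(c^{-3}).\tag{24}$$

The correction contains neither $\nu'$ nor $\Pi$. In particular, it cannot cancel the dependence of Eq. (15) on $\nu'$.

Energy conservation provides a second check. For $\Phi=\overline{u^2}/2$ we have $\chi=p+u^2/2$ up to a spatial constant, and Eq. (23) reduces to ${\cal L}_1\Phi=\overline{p\,{\cal L}_0p}$. By Eq. (7), the mean of this expression is $-\frac12\sum_kQ_k$. The injected power thus exceeds the solenoidal dissipation by $\frac a2\sum_kQ_k$. This is exactly the acoustic dissipation $\nu_L\sum_kk^2\langle|w_k|^2\rangle$ given by Eq. (15).

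## 5. Local field theory and the RG equation

To find the scaling of the correction (24), we keep the pressure $p$ and its response field $p'$ as independent fields, as was done for the incompressible fluid in Ref. [19]. From now on $d\ge3$. We use analytic regularization and the standard renormalization theory of local actions [20,2].

For a prescribed density $\varrho=1+r$, Eqs. (3) in conservative form have the action $S_0+\int rY$, where

$$S_0=\tfrac12v'Dv'+\int v_i'\left[-\partial_tv_i-\partial_j(v_iv_j)-\partial_ip+\nu_{ijkl}\partial_j\partial_lv_k\right]+\int p'\partial_iv_i,\tag{25}$$

$$Y=v_i\nabla_tv_i'-\nabla_tp'.\tag{26}$$

Renormalization requires a general viscosity tensor $\nu_{ijkl}$, symmetric in $j,l$. Equation (3) is a special case.

Take $r=ap(x,t-\tau)$ with $\tau>0$, and expand to first order in $a$. Then $u$ obeys Eq. (8) with $a\phi$ replaced by $r$ and with an extra term $P^\perp(r\,\partial p)$. Also $\partial\cdot w=-(\partial_t+u\cdot\partial)r$, and $r$ has no Itô cross term with $u$. These are the only facts used to derive Eqs. (21) and (22). As $\tau\to0$, the extra term becomes $aP^\perp(p\,\partial p)=0$. Consequently

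$$\langle{\cal L}_1\Phi\rangle_0=\Big\langle\Psi\int dx\,dt\;pY\Big\rangle_0,\tag{27}$$

with $p$ taken infinitesimally earlier than $Y$. This ordering fixes the self-contractions of the time derivatives and makes closed loops of response lines vanish.

The single local operator $pY$ replaces the two nonlocal operators of Ref. [5]. It also accounts for the factor $\varrho^{-1}$ multiplying the force, which was omitted there.

The canonical dimensions of $v,v',p,p',\partial_t$ are $1,\ d-1,\ 2,\ d,\ 2$. Thus $Y$ has dimension $d+2$, and $pY$ has dimension $d+4$. The following rules restrict the counterterms.

**(a)** No vertex of $S_0$ contains $p$ or $p'$. In a one-particle irreducible diagram, an external $p$ or $p'$ leg must therefore be attached to the inserted operator. A counterterm containing $p$ is $p$ times a counterterm of its cofactor, and likewise for $p'$. In a loop diagram at least two legs of the operator are internal.

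**(b)** The vertex of $S_0$ contains $v'$ only through its spatial gradient. By causality, every counterterm of an operator containing a response field also contains a response field.

**(c)** Consider the shift $x\to x-y(t)$, accompanied by $v\to v+\dot y$ and $p'\to p'+\dot y\cdot v'$. It changes $S_0$ only by a term linear in $v'$, which does not affect loops. If an operator changes at most by terms linear in the fields, its counterterms are invariant. For constant $\dot y$, the operators $Y$ and

$$X_i=\nabla_tv_i'+v_j\partial_iv_j'-\partial_ip'$$

are invariant.

**(d)** Since $D$ is even, only constant tensors of even rank occur.

By these rules, the only counterterm of $S_0$ is $\partial v'\partial v$. Here and below, such symbols stand for all contractions with constant tensors. The fields and $\varepsilon_0$ are not renormalized.

Write the renormalized viscosity tensor as $\varepsilon_0^{1/3}\mu^{-2\epsilon/3}\eta$, where $\mu$ is the renormalization mass and $\eta$ is dimensionless. The correlation functions $W$ obey

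$$\left[\mu\partial_\mu+\beta(\eta)\cdot\partial_\eta\right]W=0.\tag{28}$$

At a fixed point, the scaling dimensions of the frequency and the fields are

$$\Delta_\omega=2-\tfrac{2\epsilon}3,\qquad\Delta_v=1-\tfrac{2\epsilon}3,\qquad\Delta_{v'}=d-\Delta_v,\qquad\Delta_p=2\Delta_v,\qquad\Delta_{p'}=d.\tag{29}$$

Let $\omega_i$ be the eigenvalues of $\partial\beta/\partial\eta$ at the fixed point. Components of $\eta$ that vanish on transverse fields do not enter the loops of $S_0$, so their eigenvalue is exactly $2\epsilon/3$. The others are the usual correction exponents of the incompressible model.

## 6. Mixing and scaling dimensions of the operators

We claim that the following family of integrated operators is closed under renormalization:

$$O_1=pY,\qquad O_2=\{p\,\partial v'\partial v,\ \ p\,\nabla_t\partial v',\ \ p\,\partial^3v'\},\qquad O_3=\{X\,\partial^2v\},\qquad O_4.\tag{30}$$

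The class $O_4$ consists of the local Galilean invariant operators of dimension $d+4$ built from $v$ and derivatives of $v'$, without $p$ or $p'$.

Consider first the counterterms of $O_1$ that contain $p$. By rule (a), they are $p$ times the counterterms of $Y$. The only term of $Y$ that can carry an external leg is the cubic one, $v_iv_j\partial_jv_i'$. Hence the counterterms of $Y$ do not contain $p'$, and by rule (b) they contain $v'$ only through $\partial v'$. They are Galilean invariant and have dimension $d+2<2d$, so they are linear in $v'$. This gives exactly the list $O_2$.

Next consider the counterterms that contain $p'$. They are $\partial_ip'$ times the counterterms of $pv_i$. The latter have dimension 3 and contain neither $p$ nor $p'$. Under the time-dependent transformation (c), $pv_i$ changes by the linear term $\dot y_ip$. This excludes $\nabla_tv$ and all terms with an undifferentiated $v$. Rule (d) excludes $\partial v'$ at $d=3$. Only $\partial^2v$ remains, and the Galilean invariant completion of $\partial p'\,\partial^2v$ belongs to $O_3$.

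All remaining counterterms of $O_1$ belong to $O_4$.

The same rules show that $O_2$ generates only $O_2$ and $O_4$, and that its diagonal block is the renormalization matrix of the cofactors of $p$. In $O_3$ the cofactor of $p'$ is linear in $v$, so $O_3$ generates only $O_4$. The class $O_4$ is closed.

The renormalization matrix is therefore block triangular, with unit blocks for $O_1$ and $O_3$. This proves, for the operators needed here, the additivity of dimensions assumed in Ref. [5]. In particular, to all orders in $\epsilon$,

$$\Delta_{O_1}=\Delta_p+\Delta_{p'}+\Delta_\omega=d+4-2\epsilon,\qquad\Delta_{O_3}=\Delta_{p'}+3+\Delta_v=d+4-\tfrac{2\epsilon}3.$$

It remains to find the dimensions of the cofactors in $O_2$. They fall into three types.

1. The operators $\partial^3v'$ are finite and have dimension $d+2+2\epsilon/3$.

2. By rules (b) and (c), the only counterterm of $v_k\partial_iv_j'$ is $\partial^2v'$. The total derivatives $\partial_t\partial_iv_j'+\partial_k(v_k\partial_iv_j')$ and $\partial_jv_i'\partial_lv_k-\partial_lv_i'\partial_jv_k$ therefore mix only with the first type. They have dimension $d+2$.

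3. Modulo these, the operators $\partial v'\partial v$ are the derivatives of $S_0$ with respect to $\eta$. Following Ref. [5], we differentiate Eq. (28) with respect to $\eta$. At the fixed point this gives their RG equation, with the mixing matrix $\partial\beta/\partial\eta$. Their dimensions are $d+\Delta_\omega+\omega_i$.

Adding $\Delta_p$, we find that the excesses $\delta_\alpha=\Delta_\alpha-\Delta_{O_1}$ in the classes $O_2$ and $O_3$ take only the values

$$\delta_\alpha\in\left\{\tfrac{2\epsilon}3,\ \tfrac{4\epsilon}3,\ \omega_i\right\}.\tag{31}$$

We now need two conditions, both concerning the incompressible fluid only.

**(H1)** The incompressible model flows to an IR stable fixed point, so that $\mathrm{Re}\,\omega_i>0$. For uniaxial anisotropy at $d=3$, this is the one-loop result of Ref. [6] on which Ref. [5] also relies.

**(H2)** The dimensions of the operators $O_4$ have real parts above $d+4-2\epsilon$. For $\epsilon\ge3/2$, this follows if these operators are IR irrelevant perturbations of the incompressible model, because then $d+\Delta_\omega\ge d+4-2\epsilon$. The corresponding inequality in Ref. [5] was deduced from the additivity hypothesis.

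Let $x_\alpha(k)$ be the dimensionless running sources of the operators (30). They obey a linear RG equation whose matrix tends to the matrix of dimensions minus $d+\Delta_\omega$. No counterterm is proportional to $O_1$, so exactly

$$x_1=c^{-2}\varepsilon_0^{2/3}k^{2-4\epsilon/3}.$$

The ratios $x_\alpha/x_1$ obey an inhomogeneous linear equation whose limiting matrix has the eigenvalues $\delta_\alpha$. Under (H1) and (H2), all of these have positive real parts. As $k\ell\to0$, with $\ell=(\nu^3/\varepsilon_0)^{1/(2\epsilon)}$, the ratios therefore tend to constants determined by the fixed point alone. Hence

$$E^\perp(k)=E_0(k)\left\{1+c^{-2}\varepsilon_0^{2/3}k^{2-4\epsilon/3}\left[A+O\big((k\ell)^\delta\big)\right]\right\}+O(c^{-3}).\tag{32}$$

Here $\delta$ is the smallest $\mathrm{Re}\,\delta_\alpha$, and logarithms may accompany the remainder when exponents coincide. The amplitude $A$ may depend on the anisotropy and on $kL$, but not on the viscosities.

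Finally, set $d=3$ and $\epsilon=2$, and define $v_c=(\varepsilon_0L)^{1/3}$, $\mathrm{Ma}=v_c/c$ and $\mathrm{Re}=v_cL/\nu$. The sum of Eqs. (18) and (32) is Eq. (2). The ratio of the solenoidal correction to the acoustic one is

$$\frac AB\,\frac{\nu_L}{\nu}\,(k\ell)^{4/3}.$$

It tends to zero as $\mathrm{Re}\to\infty$ at fixed $kL$ and $\nu_L/\nu$.

## 7. Conclusion

We have determined the structure of the whole order $\mathrm{Ma}^2$ correction to the energy spectrum, for arbitrary anisotropy. The second Kolmogorov hypothesis fails for the total spectrum in this order. The force excites sound through the pressure, and only the molecular viscosity removes it. The formal expansions of Refs. [3–5] do not contain this term. For the solenoidal velocity, the result (1) holds without axial symmetry and without the additivity hypothesis.

Equations (15), (16), (20) and (24) hold to all orders in the nonlinearity and use no RG assumption. Equation (18) uses, in addition, the scaling of the incompressible spectrum. Equation (32) rests on (H1), (H2) and the usual continuation to $\epsilon=2$.

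We have not calculated $A$, its dependence on $L$, or the higher orders of the solenoidal spectrum. The factor $\mathrm{Ma}^2\mathrm{Re}$ in Eq. (2) shows that the expansion is not uniform in the Reynolds number. The limit $\mathrm{Re}\to\infty$ at fixed $\mathrm{Ma}$ remains open.

## References

[1] C. De Dominicis and P. C. Martin, Phys. Rev. A **19**, 419 (1979).

[2] L. Ts. Adzhemyan, N. V. Antonov and A. N. Vasil'ev, Phys. Usp. **39**, 1193 (1996).

[3] L. Ts. Adzhemyan, M. Yu. Nalimov and M. M. Stepanova, Theor. Math. Phys. **104**, 971 (1995).

[4] D. Yu. Volchenkov and M. Yu. Nalimov, Teor. Mat. Fiz. **106**, 375 (1996).

[5] N. V. Antonov, M. Hnatich and M. Yu. Nalimov, Phys. Rev. E **60**, 4043 (1999); arXiv:chao-dyn/9905028.

[6] J. Buša, M. Hnatich, J. Honkonen and D. Horvath, Phys. Rev. E **55**, 381 (1997).

[7] N. V. Antonov, M. Yu. Nalimov and A. A. Udalov, Theor. Math. Phys. **110**, 305 (1997).

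[8] N. V. Antonov, N. M. Gulitskiy, M. M. Kostenko and T. Lučivjanský, Phys. Rev. E **95**, 033120 (2017).

[9] O. Coquand, arXiv:2509.12103.

[10] M. J. Lighthill, Proc. R. Soc. A **211**, 564 (1952).

[11] V. S. L'vov and A. V. Mikhailov, Sov. Phys. JETP **47**, 756 (1978); P. Goldreich and P. Kumar, Astrophys. J. **326**, 462 (1988).

[12] J.-P. Bertoglio, F. Bataille and J.-D. Marion, Phys. Fluids **13**, 290 (2001).

[13] P. Sagaut and C. Cambon, *Homogeneous Turbulence Dynamics* (Cambridge University Press, 2008).

[14] J. R. Ristorcelli, J. Fluid Mech. **347**, 37 (1997).

[15] A. Donev, A. J. Nonaka, Y. Sun, T. G. Fai, A. L. Garcia and J. B. Bell, arXiv:1212.2644.

[16] D. Breit, E. Feireisl and M. Hofmanová, Arch. Ration. Mech. Anal. **222**, 895 (2016).

[17] G.-Q. Chen, M. Coti Zelati and C. C. Yeung, arXiv:2311.14660.

[18] S. Schochet, J. Differential Equations **114**, 476 (1994); P.-L. Lions and N. Masmoudi, J. Math. Pures Appl. **77**, 585 (1998). The gradient identity in Eq. (14) comes from this theory.

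[19] L. Canet, B. Delamotte and N. Wschebor, Phys. Rev. E **91**, 053004 (2015).

[20] J. C. Collins, *Renormalization* (Cambridge University Press, 1984).
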